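\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}

\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ed}{\mathbf{ed}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\dn}{\mathbf{dn}}

\title{Approximating Elimination Distance via Vertex Deletion:\\ The Threshold Is $6/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
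\maketitle

\begin{abstract}
Let $\hh$ be a hereditary union-closed graph class for which vertex deletion is fixed-parameter tractable. We ask how well the elimination distance $k$ to $\hh$ can be approximated under this assumption alone. Jansen, de Kroon, and W{\l}odarczyk computed elimination forests of depth $\Oh(k^3)$ [STOC 2021], and later of depth $\Oh(k^2)$ [ESA 2023].

We show that the threshold for the approximation ratio is $6/5$. For every fixed $\varepsilon>0$, we compute a forest of depth $(6/5+\varepsilon)k$ with $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$ steps and calls to the deletion algorithm. Conversely, we construct a hereditary union-closed class that has a single-exponential deletion algorithm, but for which no ratio below $6/5$ is achievable in FPT time unless $\mathrm{FPT}=\mathrm{W[1]}$. For the same class, computing $\hh$-treewidth exactly is W[1]-hard.
\end{abstract}

\section{Introduction}

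The elimination distance $\ed_\hh(G)$ of Bulian and Dawar~\cite{BD16,BD17} measures how far a graph $G$ is from a class $\hh$ when its components can be repaired in parallel. In one step we may delete a vertex from every component, and we count the steps until all components belong to $\hh$. The process is recorded by an \emph{$\hh$-elimination forest}. The parameter is at most the treedepth of $G$. It is also at most the deletion number $\dn_\hh(G)$, the least size of a set $X$ with $G-X\in\hh$. Its analogue for treewidth is the $\hh$-treewidth $\tw_\hh(G)$ of Eiben, Ganian, Hamm, and Kwon~\cite{EGHK21}.

Algorithms that exploit these parameters usually start by computing a decomposition. Jansen, de Kroon, and W{\l}odarczyk~\cite[Theorem~1.1]{JKW21} showed that for this purpose it is enough to solve $\hh$-\textsc{deletion}. Let $\hh$ be hereditary and union-closed. Suppose that deletion sets of size $s$ can be found in time $2^{s^{\Oh(1)}}\cdot n^{\Oh(1)}$, or approximated within a constant factor in polynomial time. Their theorem then gives a forest of depth $\Oh(k^3)$ in time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$, where $k=\ed_\hh(G)$. It likewise gives a decomposition of width $\Oh(k^5)$ for $k=\tw_\hh(G)$. The same authors later improved the width to $5k+5$ and the depth to $\Oh(k^2)$~\cite{JKW23}.

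One would like to compute both parameters exactly. Agrawal et al.~\cite{AKL22} achieved this, with non-uniform FPT algorithms, when $\hh$ is also definable in counting monadic second-order logic (CMSO). We study what is possible without such an extra assumption.

\paragraph{Results}
For $\beta\ge1$, a \emph{$\beta$-oracle} for $\hh$ receives a graph $G$ and an integer $s\ge 0$. It either returns an $\hh$-deletion set of size at most $\beta s$ or correctly reports that $\dn_\hh(G)>s$.

\begin{thm}\label{thm:main}
Let $\hh$ be hereditary and union-closed, and fix $\varepsilon>0$ and $\beta\ge1$. There is a deterministic algorithm that, given an $n$-vertex graph $G$, an integer $k$, and a $\beta$-oracle for $\hh$, either outputs an $\hh$-elimination forest of $G$ of depth at most $(\frac65+\varepsilon)\beta k$ or correctly concludes that $\ed_\hh(G)>k$. It runs in time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$ and calls the oracle only on induced subgraphs of $G$, with $s\le 2k$.
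\end{thm}

Trying $k=0,1,2,\dots$ replaces the depth $\Oh(k^3)$ in~\cite[Theorem~1.1]{JKW21} by $\Oh(k)$, under the same hypotheses and with a running time of the same form. An exact deletion algorithm gives the ratio $6/5+\varepsilon$. This applies, for instance, to bipartite, chordal, and interval graphs, and to classes defined by connected forbidden minors; the deletion algorithms are listed in~\cite{JKW21}. The constant $6/5$ cannot be lowered.

\begin{thm}\label{thm:hard}
There is a hereditary union-closed class $\hh^*$ such that $\hh^*$-\textsc{deletion} is solvable in time $2^{\Oh(s)}\cdot n^{\Oh(1)}$ and the following hold.
\begin{enumerate}[(a)]
\item Unless $\mathrm{FPT}=\mathrm{W[1]}$, there is no $\varepsilon\in(0,\frac15]$ and no computable $f$ for which $\ed_{\hh^*}(G)\le k$ can be distinguished from $\ed_{\hh^*}(G)>(\frac65-\varepsilon)k$ in time $f(k)\cdot n^{\Oh(1)}$.
\item Deciding whether $\tw_{\hh^*}(G)\le k$ is W[1]-hard parameterized by $k$.
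\end{enumerate}
\end{thm}

Agrawal et al.~\cite[Question~3]{AKL22} asked when, if at all, elimination or decomposition differs in complexity from deletion. They showed that it does not for hereditary union-closed CMSO-definable classes. By Theorem~\ref{thm:hard}, both can become hard once definability is dropped.

The exponents in Theorem~\ref{thm:main} grow quickly with $1/\varepsilon$, so the $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$-time algorithm of~\cite{JKW23} remains faster. We give no new upper bound for $\hh$-treewidth.

\paragraph{Related work}
Theorem~\ref{thm:hard} limits general theorems, and particular classes may be easier. Uniform exact algorithms for several classes appear in~\cite{BD17,AKL22}. For minor-closed classes, Morelle et al.~\cite{MSST24} compute $\ed_\hh$ exactly with a triple-exponential parameter dependence, which drops to $2^{k^{\Oh(1)}}$ if an apex graph is excluded.

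We use two substantial results as black boxes: flow-augmentation, due to Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW}, and Lin's inapproximability theorem for \textsc{Clique}~\cite{Lin21}. Several other steps adapt known ideas. Lemma~\ref{lem:frame} combines iterative compression~\cite{RSV04} with the pruning of similar subtrees familiar from treedepth~\cite{DGT12,Chen21}. Lemma~\ref{lem:twoends} is analogous to the reduction of \textsc{Multicut} to bipedal instances by Marx and Razgon~\cite{MR14}. Lemma~\ref{lem:zoning} uses a chain of minimum cuts, as does~\cite{MOR13}. Our search resembles the halving algorithm of learning theory~\cite{Lit88}, and Lemma~\ref{lem:boxes} is an axis-parallel relative of the same-type lemma~\cite{BV98}. Lemma~\ref{lem:halving} joins Zermelo's scaling~\cite{Zer29} with a weighted potential argument~\cite{MS96}.

\paragraph{Organization}
Section~\ref{sec:outline} explains where the constant comes from, and Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main} and~\ref{thm:hard} are proved in Sections~\ref{sec:construct} and~\ref{sec:hard}. Section~\ref{sec:conclusion} lists open problems.

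\section{Outline}\label{sec:outline}

\subsection{Constructing decompositions}
Consider two leaves of depth $k$ in an optimal forest. Suppose that $a$ of their common ancestors form a separator $S^*$ between them, in a part of the graph that has many separators of that size. If we cut at another such separator, then the vertices of $S^*$ that land on the side of a leaf may have to be deleted there as well. We say that the leaf \emph{pays} for them. The two leaves pay at most $a$ in total.

The oracle can halve this amount. After flow-augmentation, separators are points in a grid of dimension $a$. Of any two points, one dominates the other in at least half of the coordinates. So there is a separator that serves the left leaf if $S^*$ is one of these points, and serves the right leaf if $S^*$ is the other, with payments adding up to at most $a/2$. We test it with the oracle, and either succeed or rule out a point. Using boxes in place of points, we rule out a sizeable fraction of the possibilities in each round. The payments can be shared almost evenly, so each leaf loses about $a/4$.

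We may also give up separating the two leaves and put their private ancestors on a single path. This loses at most $k-a$. The better of the two options loses at most
\[\max_a\ \min\{a/4,\ k-a\}=k/5.\]

To make this work in general, we first compute a bounded number of vertices among which there is a set whose removal leaves only components that interact with at most two leaves. We then show that the payments of all leaves can be balanced at once, and that the search need only handle constantly many leaves at a time.

\subsection{Hardness}
The lower bound realizes this picture with $a=4k/5$. Two large cliques are joined by $t$ pairs of long paths. Cutting each path exactly once selects a vertex of a \textsc{Clique} instance for each pair, and the class requires the selected vertices to be adjacent. A pair can escape this requirement at the price of one more deletion. The deletion problem is easy because the two cuts in a pair can be traded for two other deletions that select nothing. Those deletions leave the cliques connected, so they are less useful in an elimination forest.

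\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[a]=\{1,\dots,a\}$. The class $\hh$ is non-empty and closed under induced subgraphs and disjoint unions. A call to the oracle with $s=0$ tests membership in $\hh$. A \emph{box} is a product of non-empty integer intervals. In a rooted forest every node is its own ancestor, and two nodes are \emph{comparable} if one is an ancestor of the other.

\begin{definition}
An \emph{$\hh$-elimination forest} of $G$ is a rooted forest $T$ with disjoint bags $\chi(t)$ that cover $V(G)$, such that internal nodes hold at most one vertex, leaf bags induce graphs in $\hh$, and adjacent vertices lie in comparable nodes. We write $\varphi(v)$ for the node holding $v$, and $A_t$ for the set of vertices held by proper ancestors of $t$. The \emph{depth} is $\max_t|A_t|$, and $\ed_\hh(G)$ is the least depth of such a forest.
\end{definition}

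Empty internal nodes can be suppressed, so this agrees with~\cite{JKW21}. A vertex $v$ is \emph{internal} if $\varphi(v)$ is internal, and it is \emph{below} $t$ if $t$ is an ancestor of $\varphi(v)$. Among the nodes met by a connected vertex set, one is an ancestor of all the others. This has two consequences.

\begin{observation}\label{obs:basic}
A connected set that avoids $A_t$ and has a vertex below $t$ lies entirely below $t$. A path between vertices in incomparable nodes $t,t'$ meets $A_t\cap A_{t'}$.
\end{observation}

A forest is \emph{normal} if each non-empty leaf bag is connected and, for each internal node $t$, the bag $\chi(t)$ is non-empty and the set $D_t$ of vertices below $t$ induces a connected graph outside $\hh$. Any forest can be made normal in polynomial time without increasing its depth: turn each component in $\hh$ into a leaf, remove the topmost vertex of each other component, and recurse.

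\begin{thm}[{\cite[Theorem~1.2]{KKPW}}]\label{thm:flow}
Given an $n$-vertex digraph $D$, vertices $\sigma,\tau$, and an integer $k$, one can compute in time $2^{\Oh(k^4\log k)}n^{\Oh(1)}$ a family of $2^{\Oh(k^4\log k)}(\log n)^{\Oh(k^3)}$ subsets of $V(D)\times V(D)$ with the following property. For every inclusion-minimal $\sigma\tau$-cut of at most $k$ arcs, adding some member of the family as arcs of infinite capacity makes this cut a minimum $\sigma\tau$-cut.
\end{thm}

We also use Ramsey's theorem: for $c\ge2$, every $c$-coloring of the pairs of a set of size $c^{cr}$ has a monochromatic subset of size $r$.

\section{Constructing decompositions}\label{sec:construct}

Assume that $\varepsilon\le\frac12$, and put
\[m=\lceil 8/\varepsilon\rceil,\qquad K=\lfloor(\tfrac65+\varepsilon)\beta k\rfloor .\]
Hidden constants may depend on $\varepsilon$ and $\beta$. We assume $k\ge2$ and $n\ge4$, since brute force handles the other cases. A quantity is \emph{small} if it is at most $(\log_2 n)^{k^{\Oh(1)}}$. So $2^{k^{\Oh(1)}}$ is small, and a small quantity raised to the power $k^{\Oh(1)}$ is small. Every small quantity is at most $2^{k^{\Oh(1)}}\cdot n$. An algorithm is \emph{efficient} if its running time is a small quantity times $n^{\Oh(1)}$.

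\subsection{Bounding the number of blocks}

\defproblem{Framed elimination}{A connected graph $G$ and a partition of $V(G)$ into non-empty sets $Y,B_1,\dots,B_b$, where $|Y|+b\le 2^{\Oh(k^2)}$. Each \emph{block} $B_i$ satisfies $G[B_i]\in\hh$, $N(B_i)\subseteq Y$, and $|N(B_i)|\le K+1$.}{Return an $\hh$-elimination forest of depth at most $K$, or conclude that $\ed_\hh(G)>k$.}

\begin{lemma}\label{lem:frame}
The problem in Theorem~\ref{thm:main} can be solved in polynomial time using membership tests and calls to \textsc{Framed elimination} on induced subgraphs of $G$.
\end{lemma}
\begin{proof}
A negative answer for an induced subgraph is valid for $G$, so suppose that none occurs. We add the vertices one at a time, placing each new vertex on top of the previous forest. It thus suffices to reduce the depth from $K+1$ to $K$. We may assume that $G$ is connected and outside $\hh$. Make the given forest normal, and then unite sibling leaves. For every internal node $t$, store a forest $F_t$ of $G[D_t]$, initially the subtree at $t$.

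Call internal siblings $t,t'$ \emph{similar} if $N(D_t)=N(D_{t'})$. In each similarity class with more than $K+1$ members, keep $K+1$ members whose stored forests are deepest, and mark the others. Delete $D_t$ for all marked $t$. Each remaining node has at most $2^{K+1}(K+1)+1$ children, so $2^{\Oh(k^2)}$ nodes remain. Hence every remaining component outside $\hh$ is an instance of \textsc{Framed elimination}, with the internal vertices as $Y$. We obtain a forest $F$ of depth at most $K$ for the remaining graph.

We now insert the sets $D_t$ into $F$, for the marked nodes $t$ that have no marked proper ancestor, starting with the nodes farthest from the root. When $t$ is treated, the sets $D_{t'}$ of its $K+1$ kept similar siblings are fully present. They are disjoint, connected, and outside $\hh$, and each has neighborhood $N:=N(D_t)\neq\emptyset$. Any $K$ vertices miss one of them. By Observation~\ref{obs:basic}, the vertices of $N$ are therefore internal in $F$ and lie in pairwise comparable nodes.

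Let $x$ be the lowest vertex of $N$, and let $h$ count $x$ and the vertices above it. Some $D_{t'}$ avoids these $h\le K$ vertices, so it lies strictly below $x$. Thus $F$ restricts to a forest of $G[D_{t'}]$ of depth at most $K-h$. If $F_{t'}$ is deeper than $K-h$, replace it by this restriction and start again from the marking step. Otherwise $F_t$ also has depth at most $K-h$, and we attach it under $x$. Each restart lowers a stored depth, so there are at most $(K+1)n$ restarts.
\end{proof}

For the rest of the section, fix an instance of \textsc{Framed elimination} with $\ed_\hh(G)\le k$. Note that $G-Y\in\hh$. Our goal is to compute a set of small size that contains all internal vertices of some forest of depth at most $K$.

\subsection{Pieces with two ends}

The analysis refers to the following \emph{reference tree}, which the algorithm does not know.

\begin{lemma}\label{lem:reference}
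The graph $G$ has an $\hh$-elimination tree $(T,\chi)$ of depth at most $k$ such that:
\begin{enumerate}[(i)]
\item every internal node has a child that is a leaf;
\item every leaf bag that meets $Y$ is connected;
\item for every block $B$, the set $N[B]$ is held by an ancestor-closed subtree $T_B$ with $\Oh(k^2)$ nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from a normal tree of depth at most $k$, and give each internal node $c$ a new empty leaf $c^\circ$. For a block $B$, let $T_B^0$ consist of all ancestors of the nodes holding $N(B)$. Move each $x\in B$ with $\varphi(x)\notin T_B^0$ to $c^\circ$, where $c$ is the lowest ancestor of $\varphi(x)$ in $T^0_B$. A neighbor of $x$ either lies in an ancestor of $c$ or is moved to $c^\circ$ too. The new leaves avoid $Y$, so the result is an $\hh$-elimination tree. It satisfies (i) and (iii). If an old leaf bag meets both $Y$ and $B$, then it meets $N(B)$, so none of its vertices in $B$ is moved. This gives (ii).
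\end{proof}

Given $Z\supseteq Y$, a \emph{piece} is the vertex set $Q$ of a component of $G-Z$. The \emph{ends} of $Q$ are the nodes of $\varphi(N(Q))$ that have no proper descendant in $\varphi(N(Q))$. Every piece has an end, and distinct ends are incomparable.

\begin{lemma}\label{lem:twoends}
One can efficiently compute a set $X_0$ of small size with the following property. For some $Z$ with $Y\subseteq Z\subseteq X_0$, every piece has at most two ends and $\Oh(k^3)$ neighbors.
\end{lemma}
\begin{proof}
We start from $Z=Y$ and enlarge $Z$ inside each block $B$ separately. Let $Q\subseteq B$ be a piece and let $t\in T_B$. A vertex of $Q$ is a \emph{$t$-source} if it has a neighbor in $Z$ below $t$. It is a \emph{$t$-sink} if it has a neighbor in $Z$ whose node is incomparable with $t$. For a set $R\subseteq Q$ without $t$-sinks, let $\partial_tR$ consist of the vertices of $Q\setminus R$ that are $t$-sources or have a neighbor in $R$.

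By Menger's theorem, the minimum of $|\partial_tR|$ is the maximum number $\lambda_t(Q)$ of disjoint paths from $t$-sources to $t$-sinks in $G[Q]$. The function $|\partial_tR|$ is submodular, so it has a minimizer $R_t$ that contains all other minimizers. Put $S_t=\partial_tR_t$. Each of the paths meets $A_t$, so
\[\Lambda_t:=|Z\cap B\cap A_t|+\sum_{Q\subseteq B}\lambda_t(Q)\ \le\ k .\]
Let $\Phi$ be $\sum_{t\in T_B}\Lambda_t$ plus the number of internal vertices in $Z\cap B$. Then $\Phi=\Oh(k^3)$.

Adding a vertex $x\in Q$ to $Z$ does not decrease any $\Lambda_t$. Indeed, $x$ lies on at most one path of a maximum packing. If $x\in A_t$, the first term makes up for losing that path. If $x$ is below $t$, then $x$ is not a $t$-sink, and the part of the path after $x$ replaces the path. In the remaining case the part before $x$ does.

Call $x\in Q$ \emph{useful} if it is internal, or if $t=\varphi(x)$ is a leaf and $x\notin R_t$. Adding a useful vertex increases $\Phi$. In the second case this is because the new contribution of $Q$ to $\Lambda_t$ is the minimum of $|\partial_tR|$ over sets $R\ni x$, and no such set is a minimizer.

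The \emph{candidates} of a piece with at least three ends are the vertices of $S=\bigcup_tS_t$, where $t$ ranges over its ends. We add useful candidates one at a time while any exist, which takes $\Oh(k^3)$ steps. Then we add all current candidates at once. There are at most $\sum_t\Lambda_t=\Oh(k^3)$ of them.

\begin{claim}
If $Q$ has at least three ends and no useful candidate, then each component of $G[Q]-S$ has at most two ends after $S$ is added to $Z$.
\end{claim}
\begin{proof}
For every $x\in S$, the node $t=\varphi(x)$ is a leaf and $x\in R_t$. This leaf is an end of $Q$. Otherwise the connected set $Q$ would contain a $t$-sink but no $t$-source, which forces $R_t=\emptyset$.

Let $t,t'$ range over the ends, and put $R'_t=R_t\setminus\bigcup_{t'\ne t}(R_{t'}\cup S_{t'})$. Consider $x\in\partial_tR'_t$. Then $x\in R_t\cup S_t$. For $t'\neq t$ we have $x\notin R_{t'}$, because $x$ is a $t'$-sink or has a neighbor in $Q$ outside $R_{t'}\cup S_{t'}$. As $x\notin R'_t$, it follows that $x\in S$, and hence $\varphi(x)=t$. So the sets $\partial_tR'_t$ are disjoint subsets of $S$, and
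\[\sum_t|S_t|\le\sum_t|\partial_tR'_t|\le|S|\le\sum_t|S_t| .\]
Equality holds throughout. Thus each $x\in S$ lies in exactly one $S_t$. It also lies in some $\partial_tR'_t$, and so in exactly one $R_t$.

Let $Q'$ be a component of $G[Q]-S$. Since $Q$ is connected and $S\ne\emptyset$, the set $Q'$ has a neighbor $x\in S$. For every neighbor $y\in S$ of $Q'$ we have $Q'\subseteq R_{\varphi(y)}$, and hence $x\in R_{\varphi(y)}\cup S_{\varphi(y)}$. So $\varphi(y)$ takes at most two values. Moreover $Q'$ contains no $\varphi(x)$-sink, so its neighbors outside $Q$ lie in ancestors of the leaf $\varphi(x)$. Hence $Q'$ has at most two ends.
\end{proof}

The candidates depend only on $Z$, the tree $T_B$, and the nodes holding $Z\cap N[B]$. The algorithm tries every rooted tree on $\Oh(k^2)$ nodes as $T_B$, every placement of $N(B)$ in it, and every sequence of $\Oh(k^3)$ choices of a candidate and its node. It abandons a branch if the bound on the number of candidates fails. This gives $2^{\Oh(k^3\log k)}$ branches per block. Let $X_0$ consist of $Y$ and all candidates of the surviving branches.
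\end{proof}

\subsection{Coordinates for separators}

A \emph{bundle} is a triple $(Q,Z',Z'')$ of disjoint vertex sets. A \emph{separator} of the bundle is a subset of $Q$ that meets every path of $G[Q]$ from $N(Z')$ to $N(Z'')$. A \emph{split} is a partition $(L,S,R)$ of $Q$ with no edge between $L$ and $R\cup Z''$, and no edge between $R$ and $Z'$. Its \emph{order} is $|S|$, and $L,R$ are its left and right \emph{sides}.

\begin{definition}
A \emph{ruler} of order $a$ for a bundle consists of:
\begin{enumerate}
\item disjoint sequences $P_1,\dots,P_a$ of distinct vertices of $Q$;
\item a non-empty set $\LL\subseteq\prod_i[|P_i|]$ closed under coordinatewise minimum and maximum;
\item for each $x\in\LL$, a split $(L_x,S_x,R_x)$ of order $a$ in which the $j$-th vertex $P_i[j]$ of $P_i$ belongs to $L_x$, $S_x$, or $R_x$ according as $j<x_i$, $j=x_i$, or $j>x_i$.
\end{enumerate}
We require that the split of a given point can be computed in polynomial time, and so can the least and greatest points of $\LL$ in a given box, if it has any.
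\end{definition}

\begin{lemma}\label{lem:ruler}
Given a bundle, one can efficiently compute a small family of rulers of order at most $k$ such that every inclusion-minimal separator with size in $[k]$ equals $S_x$ for a point $x$ of one of them.
\end{lemma}
\begin{proof}
Form a digraph with a \emph{vertex arc} $v^-v^+$ for each $v\in Q$, and with arcs $u^+v^-$ and $v^+u^-$ for each edge $uv$ of $G[Q]$. Add arcs $\sigma v^-$ for $v\in Q\cap N(Z')$ and $v^+\tau$ for $v\in Q\cap N(Z'')$. The vertex arcs of a minimal separator form a minimal $\sigma\tau$-cut. Apply Theorem~\ref{thm:flow}. In each augmented digraph, give capacity one to the vertex arcs and infinite capacity to all others. Keep the digraph if its maximum flow value $a$ lies in $[k]$. Every separator in question is a minimum cut in a digraph that is kept.

Take $a$ paths that form a maximum flow, and let $P_i$ list the vertices whose vertex arcs lie on the $i$-th path. Each path leaves the source side $\Sigma$ of a minimum cut exactly once, say at $P_i[x_i]$. Let $\LL$ be the set of the resulting vectors $x$. It is closed under minimum and maximum because the sets $\Sigma$ are closed under intersection and union. For the least $\Sigma$ with vector $x$, put $L_x=\{v:v^+\in\Sigma\}$ and $R_x=\{v:v^-,v^+\notin\Sigma\}$. No infinite arc leaves $\Sigma$, so this defines a split as required.

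Finally, for $v=P_i[j]$, the condition $x_i\ge j$ means $v^-\in\Sigma$, and $x_i\le j$ means $v^+\notin\Sigma$. So a box can be imposed by adding infinite arcs. If the flow value stays $a$, the extreme minimum cuts give the least and greatest points.
\end{proof}

The next notion lets us set groups of few coordinates independently of each other.

\begin{definition}\label{def:zoning}
A \emph{zoning} of a ruler of order $a$ consists of a box $\Omega\subseteq\prod_i[|P_i|]$ and $\Oh(1)$ disjoint \emph{zones} $J\subseteq[a]$, each of size at most $k/m^3$, with the following property. Given a point $y^J\in\LL\cap\Omega$ for each zone, one can compute in polynomial time a split $(L,S,R)$ of order $a$ such that, for all $x\in\Omega$ and $i\in[a]$:
\begin{itemize}
\item if $P_i[x_i]\in L$, then $i$ lies in a zone $J$ and $x_i<y^J_i$;
\item if $P_i[x_i]\in R$, then $i$ lies in a zone $J$ and $x_i>y^J_i$.
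\end{itemize}
\end{definition}

\begin{lemma}\label{lem:zoning}
Given a ruler of order $a\le k$, one can efficiently list zonings whose boxes cover $\LL$.
\end{lemma}
\begin{proof}
Compute a maximal chain of $\LL$, starting from the least point. To find a successor of $c$, compute for each $i$ the least point $x\ge c$ with $x_i>c_i$, and take a minimal one among these. The chain has at most $n$ points. For every $x\in\LL$ and every $i$, some chain point $c$ has $c_i=x_i$. Otherwise consecutive points $c<c'$ satisfy $c_i<x_i<c'_i$, and $\min(\max(x,c),c')$ lies strictly between them.

Choose a set $\mathcal C$ of at most $m^3$ chain points. For each $c\in\mathcal C$ and $i\in[a]$, choose one of the conditions $x_i<c_i$, $x_i=c_i$, $x_i>c_i$. The conditions define a box $\Omega$, and we discard the choice unless $\Omega$ meets $\LL$. Put $C=\bigcup_{c\in\mathcal C}S_c$. The splits of all points of $\LL\cap\Omega$ agree on $C$.

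Divide $Q\setminus C$ into classes according to the sides on which its vertices lie in the splits of $\mathcal C$. There are $\Oh(1)$ classes, and no edge joins two of them. If coordinate $i$ has an equality condition, then it is constant on $\Omega$ and $P_i[x_i]\in C$. Otherwise the vertices $P_i[x_i]$ with $x\in\Omega$ all lie in a single class. The coordinates that belong to one class in this way form a zone.

Given the points $y^J$, split the class of $J$ as $y^J$ does. Split $C$ and the remaining classes as any point of $\LL\cap\Omega$ does. Each edge of $G[Q]$ lies within $C$ and one class, so the result is a split. Its separator consists of one vertex from each $P_i$, and it has the property in Definition~\ref{def:zoning}. We list the choice if all zones have size at most $k/m^3$.

It remains to cover a given $x\in\LL$. Choose chain points $c^i$ with $c^i_i=x_i$, and renumber the coordinates so that $c^1\le\dots\le c^a$. Put $g=\lceil k/m^3\rceil$, take $\mathcal C=\{c^j: g\mid j\}$, and choose the conditions that $x$ satisfies. Let $j$ be a multiple of $g$. Then $j$ is in no zone. If $i<j<i'$, then $x_i\le c^j_i$ and $x_{i'}\ge c^j_{i'}$, so $i$ and $i'$ do not share a zone. Thus each zone has at most $g-1<k/m^3$ coordinates.
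\end{proof}

\subsection{Finding splits with the oracle}

\defproblem{Joint splitting}{A loopless multigraph of maximum degree at most $m^2$ on a set $U$ of at most $2^{m^2}$ \emph{parties}. Each edge $e$ has a left and a right party, a bundle, and a weight $a_e\in[k]$. Each party $p$ has vertex sets $F_p,W_p$, an integer budget $b_p\le2k$, and an allowance $q_p\ge0$.}{Find a split $(L_e,S_e,R_e)$ of order $a_e$ for each edge, and an $\hh$-deletion set of $G_p$ of size at most $\beta b_p$ for each party. Here $G_p$ is the union of the components of $G-F_p-\bigcup_{e\ni p}S_e$ that meet $W_p$.}

For $U'\subseteq U$, write $a(U')$ for the total weight of the edges inside $U'$, and put $q(U')=\sum_{p\in U'}q_p$. The side $L_e$ belongs to the left party of $e$, and $R_e$ to the right party.

\begin{definition}
An instance is \emph{promising} if its bundles have minimal separators $S_e^*$ of size $a_e$ such that:
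\begin{enumerate}[(P1)]
\item $a(U')\le2q(U')$ for all $U'\subseteq U$;
\item for all splits of the prescribed orders and every party $p$, if the sides of $p$ contain at most $q_p+2k/m$ vertices of the respective sets $S^*_e$ in total, then $\dn_\hh(G_p)\le b_p$.
\end{enumerate}
\end{definition}

The factor $2$ in (P1) is what we gain from the oracle. It rests on the following two lemmas.

\begin{lemma}\label{lem:halving}
Consider a loopless multigraph on $U$ with edge weights $a_e\ge0$, and numbers $q_p$ such that $a(U')<2q(U')$ for all non-empty $U'\subseteq U$. Suppose that each edge $e$ has two non-negative costs of sum at most $a_e$, one for each order of its endpoints. Then there are a linear order on $U$ and a fractional division of each resulting edge cost between the two endpoints, such that every $p$ receives at most $q_p$.
\end{lemma}
\begin{proof}
For $z\in(-\infty,0]^U$, let
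\[f(z)=\sum_{e=pp'}a_e\ln\bigl(\exp z_p+\exp z_{p'}\bigr)-2\sum_pq_pz_p .\]
The logarithm is at least $\max(z_p,z_{p'})$. With $U_\xi=\{p:z_p<-\xi\}$, this gives
\[f(z)\ge\int_0^\infty\bigl(2q(U_\xi)-a(U_\xi)\bigr)\,d\xi\ge\delta\max_p|z_p|\]
for some $\delta>0$ independent of $z$. So $f$ attains its minimum. Every coordinate can be decreased, so all partial derivatives at a minimizer $z$ are non-positive. With $\gamma_p=\exp z_p$, this says that
\begin{equation}\label{eq:scaling}
\sum_{e=pp'}\frac{\gamma_p}{\gamma_p+\gamma_{p'}}\,a_e\le2q_p\qquad\text{for every }p .
\end{equation}
Give $p$ the fraction $\gamma_p/(\gamma_p+\gamma_{p'})$ of the cost of an edge $pp'$. Choose an order that minimizes the sum of $\mathrm{cost}(e)/(\gamma_p+\gamma_{p'})$ over all edges $e=pp'$. Moving one party $p$ changes the amount it receives by $\gamma_p$ times the change in this sum, so it cannot lower that amount. By~\eqref{eq:scaling}, the amounts that $p$ would receive in the first and in the last position add up to at most $2q_p$. Hence it receives at most $q_p$.
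\end{proof}

For boxes $\Omega,\Omega'\subseteq\mathbb Z^I$, write $\Omega\le_i\Omega'$ if $x_i\le x'_i$ for all $x\in\Omega$ and $x'\in\Omega'$.

\begin{lemma}\label{lem:boxes}
Let $\Pi$ be a non-empty subset of a box $\Omega_0\subseteq\mathbb Z^I$, and let $h\ge0$ be an integer. There is a sequence of $2^h$ boxes in $\Omega_0$, each containing at least $2^{-h|I|}|\Pi|$ points of $\Pi$, in which any two boxes are comparable under $\le_i$ for every $i\in I$.
\end{lemma}
\begin{proof}
For $h=1$, start with two copies of $\Omega_0$ and treat the coordinates in turn. In each of the two boxes, take a median of the current coordinate over the points of $\Pi$ in that box. The box with the lower median keeps the values at most its median, and the other box keeps the values at least its median. Ties are broken arbitrarily. Each box retains at least half of its points. For larger $h$, recurse in both boxes.
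\end{proof}

\begin{lemma}\label{lem:search}
There is an efficient algorithm that, given an instance of \textsc{Joint splitting}, returns a solution or gives up. It never gives up on a promising instance.
\end{lemma}
\begin{proof}
There are $\Oh(1)$ edges, so we can try all choices of a ruler of order $a_e$ and a zoning for each edge, using Lemmas~\ref{lem:ruler} and~\ref{lem:zoning}. Fix one choice. Let $I$ be the set of all $\Oh(k)$ coordinates, let $\LL$ be the product of the point sets of the rulers, and let $\Omega_0$ be the product of the boxes. If the instance is promising, then for some choice the separators $S_e^*$ correspond to a point $x^*\in\LL\cap\Omega_0$.

We maintain a set $\Pi$ of \emph{live} points, initially $\Omega_0$. Let $c\ge 2$ be an integer in $k^{\Oh(1)}$ that is at least $(k+1)^\zeta$, where $\zeta=\Oh(1)$ is the number of zones. Choose $h=k^{\Oh(1)}$ with $2^h\ge c^{c|U|}$. Each round starts by applying Lemma~\ref{lem:boxes} to $\Pi$.

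Suppose that each party $p$ is given one of the resulting boxes, $\Omega_p$. A coordinate $i$ of an edge with left party $p$ and right party $p'$ is \emph{good} if $\Omega_{p'}\le_i\Omega_p$, and \emph{bad} otherwise. A \emph{plan} gives a box to each party and charges each zone to one of the two parties of its edge, so that for every $p$ the zones charged to $p$ contain at most $q_p+2k/m$ bad coordinates.

\begin{claim}
If (P1) holds, then a plan exists.
\end{claim}
\begin{proof}
Color a pair of boxes, with $\Omega$ before $\Omega'$ in the sequence, by the numbers $n_J=|\{i\in J:\Omega\le_i\Omega'\}|$ over all zones $J$. By Ramsey's theorem there are $|U|$ boxes whose pairs all have the same color. Any linear order on $U$ assigns these boxes to the parties. If the right party of an edge comes first, then a zone $J$ of that edge has $|J|-n_J$ bad coordinates. Otherwise it has at most $n_J$.

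Summing these bounds over the zones of $e$ defines two costs of sum at most $a_e$. Apply Lemma~\ref{lem:halving} with $q_p+k/m$ in place of $q_p$. For each edge, charge zones to the left party until its share of the cost is reached, and charge the others to the right party. Each party exceeds its share by at most $k/m^3$ per edge, and so by at most $k/m$ in total.
\end{proof}

We find a plan by exhaustive search. If some $\Omega_p$ misses $\LL$, remove $\Omega_p$ from $\Pi$ and end the round. Otherwise consider each zone $J$, on an edge with left party $p$ and right party $p'$, and choose $y^J$ as follows:
\begin{itemize}
\item if $J$ is charged to $p$, take the greatest point of $\LL\cap\Omega_{p'}$;
\item if $J$ is charged to $p'$, take the least point of $\LL\cap\Omega_p$.
\end{itemize}
In both cases we keep only the coordinates of that edge. The zonings turn these points into splits. Call the oracle on $(G_p,b_p)$ for every $p$. If all calls return a set, we have a solution. If the call for $p$ fails, remove $\Omega_p$ from $\Pi$ and end the round. We abandon the current choice of rulers and zonings when no plan exists or $\Pi$ is empty.

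We show that $x^*$ is never removed. Suppose that $x^*\in\Omega_p$, and consider a zone $J$ of an edge on which $p$ is the left party. If $J$ is charged to the right party $p'$, then $y^J_i\le x^*_i$ for all $i\in J$. If $J$ is charged to $p$, the same holds for every good $i\in J$, because $\Omega_{p'}\le_i\Omega_p$. So $P_i[x_i^*]$ lies on the side of $p$ only if $i$ is a bad coordinate of a zone charged to $p$. The case where $p$ is the right party is symmetric. By (P2), the call for $p$ succeeds. Hence, for the right choice on a promising instance, the process ends with a solution.

Each unsuccessful round removes at least a $2^{-h|I|}$ fraction of $\Pi$, and $|\Omega_0|\le n^{|I|}$. So there are at most $\rho=2^{h|I|}|I|\ln n+1$ rounds, which is small. We store $\Pi$ as the list of removed boxes. Their faces cut $\Omega_0$ into at most $(2\rho+1)^{|I|}$ cells, each entirely live or entirely removed. This number is small too. We can therefore count the live points in a box, and find the medians for Lemma~\ref{lem:boxes}, efficiently.
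\end{proof}

\subsection{Distributing the payments}

Fix the reference tree and the set $Z$ from Lemma~\ref{lem:twoends}. Give each piece one \emph{owner} for each of its ends: the end itself if it is a leaf, and a leaf child of the end otherwise. Every neighbor of a piece lies in an ancestor of one of its owners.

For distinct leaves $u,v$, let $Q_{uv}$ be the union of the pieces whose owners are $u$ and $v$. If it is non-empty, it forms a bundle, called $uv$, together with
\[Z'=N(Q_{uv})\cap\bigl((\chi(u)\cup A_u)\setminus A_v\bigr),\qquad Z''=N(Q_{uv})\cap\bigl((\chi(v)\cup A_v)\setminus A_u\bigr).\]
We fix one order of each pair, with $u$ on the left. By Observation~\ref{obs:basic}, every path from $Z'$ to $Z''$ meets $A_u\cap A_v$. So the bundle has a minimal separator $S^*_{uv}\subseteq A_u\cap A_v$, and this separator meets each of its pieces. The \emph{weight} of the bundle is $a_{uv}=|S^*_{uv}|$. We put $a_{uv}=0$ if $Q_{uv}=\emptyset$, and $d_{uv}=|A_u\cap A_v|$ in either case. The \emph{top} of $uv$ is the lowest common ancestor of $u$ and $v$. The separators are pairwise disjoint, which gives the following.

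\begin{observation}\label{obs:path}
Bundles whose tops lie on a common root-to-leaf path have total weight at most $k$.
\end{observation}

Call a pair $\{u,v\}$ \emph{close} if $a_{uv}+d_{uv}>8k/5$. Then $a_{uv}>3k/5$ and $d_{uv}>4k/5$. By Observation~\ref{obs:path}, the tops of distinct close pairs are incomparable. A leaf is \emph{free} if it descends from the top of a close pair but is not in that pair. A leaf is \emph{ordinary} if it is neither free nor in a close pair. The parties are the close pairs and the remaining single leaves. Their allowances are
\[q_p=\begin{cases}k/5&\text{if $p$ is ordinary,}\\ d_{uv}-4k/5&\text{if $p=\{u,v\}$ is close,}\\ 0&\text{if $p$ is free.}\end{cases}\]
A bundle is \emph{open} if its two leaves belong to different parties.

\begin{lemma}\label{lem:density}
For every set $U$ of non-free parties, the open bundles between parties of $U$ have total weight at most $2q(U)$.
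\end{lemma}
\begin{proof}
Consider only these bundles. By induction, it suffices to find a non-empty $U'\subseteq U$ whose incident bundles weigh at most $2q(U')$.

Suppose that $U$ contains a close pair $p=\{u,v\}$. The bundles incident with $p$ have their tops above the top of $p$. So their separators lie in $(A_u\cap A_v)\setminus S^*_{uv}$, and they weigh at most $d_{uv}-a_{uv}<2d_{uv}-8k/5=2q_p$.

Now let $U$ consist of ordinary leaves. The case $|U|=1$ is trivial. If $U=\{u,v\}$, then $a_{uv}\le(a_{uv}+d_{uv})/2\le4k/5$. If $|U|\ge3$, take a lowest node $c$ with at least three descendants in $U$. Each child of $c$ has at most two.

If two children have two each, say $u,v$ and $u',v'$, let $U'$ consist of these four leaves. Every incident bundle other than $uv$ and $u'v'$ has its top at an ancestor of $c$. The total weight of these other bundles is at most $d_{uv}-a_{uv}$, and also at most $d_{u'v'}-a_{u'v'}$. Averaging the two bounds, all incident bundles together weigh at most
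\[\tfrac12(a_{uv}+d_{uv})+\tfrac12(a_{u'v'}+d_{u'v'})\le 8k/5=2q(U').\]
Otherwise some children of $c$ together have exactly three descendants in $U$, and we let these form $U'$. At most one of the children has two of them, so the tops of all incident bundles lie on one path. They weigh at most $k\le 6k/5=2q(U')$.
\end{proof}

A bundle is \emph{light} if its weight is less than $k/m^2$. Light bundles are open.

\begin{lemma}\label{lem:light}
Each light bundle can be assigned to one of its two leaves so that no leaf receives more than $3k/m$ in weight.
\end{lemma}
\begin{proof}
We show that every non-empty set $U$ of leaves contains a leaf whose light bundles inside $U$ weigh at most $3k/m$. We then give these bundles to that leaf, remove it, and repeat.

If $|U|\le2m$, any leaf will do. Otherwise take a lowest node $c$ with at least $m$ descendants in $U$. For a suitable set of children of $c$, their descendants in $U$ form a set $U_0$ with $m\le|U_0|\le2m$. The bundles between $U_0$ and $U\setminus U_0$ have their tops at ancestors of $c$, so they weigh at most $k$. Some leaf of $U_0$ is incident with at most $k/m$ of this weight. Its light bundles inside $U_0$ weigh at most $2k/m$.
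\end{proof}

\emph{Assign} each bundle that has a free leaf to such a leaf, and assign the other light bundles as in Lemma~\ref{lem:light}. The remaining open bundles are \emph{shared}. They form a multigraph on the parties, whose components we call \emph{groups}.

\begin{lemma}\label{lem:groups}
Each party is incident with at most $m^2$ shared bundles, and each group has at most $2^{m^2}$ parties.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:path}, at most $m^2$ non-light bundles have their tops on any root-to-leaf path. The shared bundles at one party have their tops on such a path, which proves the first statement.

The leaves of a group are connected by non-light bundles, if we include those of its close pairs. Take a spanning tree of them. We claim that a tree of bundles has at most $2^j$ vertices if every root-to-leaf path of $T$ contains the tops of at most $j$ of its edges. Indeed, if the tree has an edge, then some edge has its top at the lowest common ancestor of all its vertices. Removing that edge leaves two trees that satisfy the condition with $j-1$, and the claim follows by induction.
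\end{proof}

\subsection{From splits to a forest}

We first fix a split of each assigned bundle. Take a ruler from Lemma~\ref{lem:ruler} in which $S^*_{uv}$ is a point. Use the greatest point of the ruler if the bundle is assigned to its left leaf, and the least point otherwise. The side of the other leaf then contains no vertex of $S^*_{uv}$.

Now take arbitrary splits of the shared bundles, each of order equal to its weight. Every open bundle $e$ then has a split $(L_e,S_e,R_e)$. For a party $p$, put $A_p=\bigcup_{u\in p}A_u$ and define:
\begin{itemize}
\item $D_p$ is the union of the sets $Z\cap\chi(u)$ for $u\in p$, the pieces all of whose owners are in $p$, and the sides of $p$ in its open bundles.
\item $F_p$ is the union of $Z\cap A_p$ and the sets $S_e$ of all assigned bundles incident with $p$.
\item $W_p$ contains, for each $u\in p$, the vertices of $Z\cap\chi(u)$ that have a neighbor in a piece with two ends, and also one vertex of $Y\cap\chi(u)$ if there is any.
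\item $\ell_p$ counts the vertices of $A_p$ that lie in a piece with an owner in $p$, but not in the set $S^*_e$ of any open bundle $e$.
\item $b_p=\ell_p+w_p+\lfloor q_p+2k/m\rfloor$, where $w_p$ is the weight assigned to the leaves of $p$.
\end{itemize}
Only $D_p$ depends on the splits of the shared bundles. A leaf that holds a neighbor of a piece is an end of that piece, and hence an owner. Each leaf owns at most $k$ pieces with two ends. So $|W_p|=\Oh(k^4)$, and also $|F_p|=\Oh(k)$. Let $G_p$ be defined as in \textsc{Joint splitting}, with the shared bundles as edges.

\begin{lemma}\label{lem:region}
For every party $p$, the following hold.
\begin{enumerate}[(i)]
\item Each vertex of $N(D_p)$ lies in $Z\cap A_p$, or in $S_e$ for an open bundle $e$ at $p$.
\item $G_p$ is a union of components of $G[D_p]$, and the other components belong to $\hh$.
\item If the sides of $p$ in its shared bundles contain at most $q_p+2k/m$ vertices of the sets $S_e^*$, then $\dn_\hh(G_p)\le b_p$.
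\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the definitions of owners and splits, every neighbor in $Z$ of a vertex of $D_p$ lies in $\chi(u)\cup A_u$ for some $u\in p$. A neighbor outside $Z$ lies in a piece with an owner in $p$. If this piece belongs to an open bundle, then the neighbor is not on the side of the other party. So it lies in $D_p$ or in $S_e$.

(ii) By (i), and since $W_p\subseteq D_p$, the graph $G_p$ is a union of components of $G[D_p]$. It suffices to show that it contains every $y\in Y\cap D_p$. Such a vertex lies in $\chi(u)$ for some $u\in p$, and this bag is connected. Take a shortest path in $\chi(u)$ from $y$ to $W_p$. It enters no piece with two ends, since it could do so only from a vertex of $W_p$. Hence it avoids $A_p$ and all sets $S_e$, so $y\in V(G_p)$.

(iii) A component of $G[D_p\setminus A_p]$ that meets $Y$ also meets $\chi(u)$ for some $u\in p$. By Observation~\ref{obs:basic}, it is contained in $\chi(u)$. So all components belong to $\hh$, and $D_p\cap A_p$ is a deletion set of $G[D_p]$. Apart from at most $\ell_p$ vertices, this set consists of vertices of the sets $S^*_e$ on the sides of $p$. At most $w_p$ of those come from assigned bundles.
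\end{proof}

\begin{lemma}\label{lem:forest}
Every budget satisfies $b_p\le2k$. Suppose that each $G_p$ has an $\hh$-deletion set $X_p$ with $|X_p|\le\beta b_p$. Then $G$ has an $\hh$-elimination forest of depth at most $K$ whose internal vertices lie in $Z\cup\bigcup_eS_e\cup\bigcup_pX_p$.
\end{lemma}
\begin{proof}
We modify the reference tree. For each close pair $\{u,v\}$, take the child of its top that leads to $v$, and move this child with its subtree into the place of the leaf $u$. Ancestor relations among the remaining nodes are preserved, and all proper ancestors of $u$ become ancestors of $v$. Each party $p$ now has one leaf, and we give it the bag $D_p$.

Internal vertices in $Z$ stay in their nodes. For each open bundle $e$, put the vertices of $S_e$ into the nodes that held $S^*_e$, one per node. Empty all other internal nodes. The bags partition $V(G)$. Edges that leave a set $D_p$ go to ancestors, by Lemma~\ref{lem:region}(i). Edges between internal vertices of $Z$ still join comparable nodes. A vertex of $S_{uv}$ lies in a common ancestor of $u$ and $v$, and its internal neighbors lie in $S_{uv}$ or in $Z\cap(A_u\cup A_v)$. So every edge joins comparable nodes.

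Let $h_p$ be the number of vertices above the leaf of $p$ in the new tree. The vertices counted by $\ell_p$ were held by ancestors that are now empty. We bound $h_p+b_p$ in three cases.
\begin{itemize}
\item If $p$ is ordinary, its ancestors are the same nodes as before. So $h_p+\ell_p\le k$, and $h_p+b_p\le 6k/5+5k/m$.
\item If $p=\{u,v\}$ is close, then $h_p+\ell_p\le|A_u\cup A_v|\le2k-d_{uv}$ and $w_p\le 6k/m$. So $h_p+b_p\le6k/5+8k/m$.
\item Let $p$ be a free leaf under the top of the close pair $\{u,v\}$. Its new ancestors held a subset of $A_p\cup A_u$, which has size at most $2k-d_{uv}$. The vertices of $S^*_{uv}$ lie in $A_p$, their nodes are now empty, and $\ell_p$ does not count them. Moreover $w_p\le k-a_{uv}$. So $h_p+b_p\le3k-d_{uv}-2a_{uv}+2k/m<4k/5+2k/m$.
\end{itemize}
In each case $h_p+b_p\le(\frac65+\varepsilon)k\le2k$. Finally, move $X_p$ from the leaf of $p$ to a new path directly above that leaf. By Lemma~\ref{lem:region}(ii), all leaf bags now belong to $\hh$. The depth is at most $\max_p(h_p+\beta b_p)\le(\frac65+\varepsilon)\beta k$.
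\end{proof}

\subsection{Summary of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:frame}, it suffices to solve \textsc{Framed elimination} efficiently. We proceed in five steps.
\begin{enumerate}
\item Compute $X_0$ with Lemma~\ref{lem:twoends}.
\item Consider all $N\subseteq X_0$ of size $\Oh(k^4)$ and all disjoint $Z',Z''\subseteq N$. If at most $k$ components of $G-N$ have neighbors in both $Z'$ and $Z''$, list the bundle $(Q,Z',Z'')$ for every union $Q$ of these components.
\item Apply Lemma~\ref{lem:ruler} to each listed bundle. Obtain $X_1$ from $X_0$ by adding $S_x$ for the least and the greatest point $x$ of every ruler.
\item Run Lemma~\ref{lem:search} on every instance of \textsc{Joint splitting} whose bundles are listed, whose sets $F_p,W_p\subseteq X_1$ have size $\Oh(k^4)$, and whose allowances are multiples of $1/5$ in $[0,k]$. Obtain $X_2$ from $X_1$ by adding the sets $S_e$ and the deletion sets of each solution returned.
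\item Search for a forest of depth at most $K$ whose internal vertices lie in $X_2$. To do so, try every vertex of $X_2$ as the root of each component outside $\hh$, and recurse. If there is no such forest, report that $\ed_\hh(G)>k$.
\end{enumerate}
The numbers of bundles, rulers, and instances are small, and each contributes $\Oh(k)$ vertices. Hence $|X_2|$ is small. The last step takes time $|X_2|^K\cdot n^{\Oh(1)}$, so the algorithm is efficient.

Suppose that $\ed_\hh(G)\le k$. A bundle $uv$ of the reference tree has at most $k$ pieces, so $N=N(Q_{uv})\subseteq X_0$ has size $\Oh(k^4)$. Its pieces are components of $G-N$. Every component of $G-N$ with neighbors in both $Z'$ and $Z''$ meets $A_u\cap A_v$, so there are at most $k$ such components. Thus the bundle is listed, and $X_1$ contains the sets $S_e$ of all assigned bundles.

By Lemmas~\ref{lem:groups} and~\ref{lem:forest}, each group with its shared bundles is therefore one of the instances in Step~4. It satisfies (P1) by Lemma~\ref{lem:density}, or trivially if it is a single free leaf. It satisfies (P2) by Lemma~\ref{lem:region}(iii). So a solution is returned for every group. Applying Lemma~\ref{lem:forest} to these solutions shows that Step~5 finds a forest.
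\end{proof}

\section{Hardness proofs}\label{sec:hard}

We construct the class $\hh^*$ and solve its deletion problem in Section~\ref{sec:class}. The two reductions follow in Sections~\ref{sec:gap} and~\ref{sec:tw}.

\subsection{A class with an easy deletion problem}\label{sec:class}

We begin with graphs whose vertices have one of five colors: \emph{key}, \emph{track}, and the three \emph{letters} $0$, $1$, $\#$. Such a graph is \emph{tidy} if:
\begin{itemize}
\item every key has at most two track neighbors and at most one letter neighbor;
\item every vertex colored $\#$ has degree at most one, and every other non-key has degree at most two.
\end{itemize}
A key $z$ of a tidy graph is \emph{active} if it starts a path whose other vertices spell $w\#$, where $w$ is the adjacency matrix, read by rows, of a graph $\Gamma_z$ on $[N_z]$ with $N_z\ge1$. These other vertices form the \emph{word} of $z$. By the degree bounds, the word is unique, and the words of different keys are disjoint.

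Each track neighbor of $z$ is an endpoint of a path that is a component of the subgraph induced by the track vertices. This path is an \emph{arm} of $z$. Let $i$ and $j$ be the numbers of vertices in the two arms. A missing arm counts as $0$, and a path attached to $z$ at both of its two endpoints counts twice. The \emph{load} of $z$ is $i+j$, and its \emph{value} is $\min(i,j)$. An active key is \emph{overloaded} if its load exceeds $2N_z$, and \emph{tight} if its load equals $2N_z$.

\begin{definition}
The class $\mathcal K$ consists of the tidy colored graphs in which no key is overloaded and, whenever tight keys $z,z'$ are adjacent, their values are adjacent vertices of $\Gamma_z$.
\end{definition}

This class is union-closed. It is also hereditary. Deleting vertices activates no key and lengthens no arm, so a key that is tight afterwards was already tight, with the same value.

\begin{lemma}\label{lem:colored}
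$\mathcal K$-\textsc{deletion} is solvable in time $2^{\Oh(s)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
A violation of tidiness involves at most four vertices, so by branching we may assume that the graph is tidy. Among the solutions of size at most $s$, let $S$ have the fewest non-keys.

Let $S'\subseteq S$ be a non-empty set of non-keys. Let $U$ be the set of active keys outside $S$ whose words or arms meet $S'$. Deleting a key changes no word or arm of another key, so $(S\setminus S')\cup U$ is also a solution. The choice of $S$ gives $|U|>|S'|$.

It follows that $S$ contains no letter. It also follows that a track component meeting $S$ contains exactly one vertex of $S$, and is an arm of two distinct active keys outside $S$. View these components as edges between keys. They form a multigraph of maximum degree two, which has no cycle since $|U|>|S'|$. So its non-trivial components are paths. We direct each one and call it a \emph{chain} $z_0,P_1,z_1,\dots,P_j,z_j$. If $z_0$ has a second arm, that arm avoids $S$.

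Suppose that $z_{i-1}$ has load at most $2N_{z_{i-1}}-2$ after deleting $S$, and that the vertex of $S$ on $P_i$ is not the last vertex of $P_i$. Move this deletion one step towards $z_i$. Afterwards neither $z_{i-1}$ nor $z_i$ is tight or overloaded, so we still have a solution. Repeat this while possible. In the end, the deleted vertex of each $P_i$ is either the last one, or it gives $z_{i-1}$ load $2N_{z_{i-1}}$ or $2N_{z_{i-1}}-1$. So it has at most three possible positions, given the deletions on $P_1,\dots,P_{i-1}$.

If the graph is not in $\mathcal K$, take an overloaded key or a violating pair of tight keys. One of these keys belongs to $S$ or lies on a chain. A given key lies on at most $2(j+1)$ possible chains with $j$ arms. We branch on deleting one of the keys, or on deleting $j\le s$ vertices along such a chain in one of at most $3^j$ ways. The number of branches satisfies
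\[T(s)\le2T(s-1)+\sum_{j=1}^s4(j+1)3^j\,T(s-j),\]
so it is $2^{\Oh(s)}$.
\end{proof}

We now remove the colors. Associate the five colors with the numbers $4,\dots,8$. A \emph{marker} of a color is an induced subgraph that consists of a wheel, whose rim has the associated length, and a \emph{tip} adjacent only to the center of the wheel. Let $\hh^*$ be the class of graphs whose markers are pairwise disjoint and whose tips, colored by their markers, induce a graph in $\mathcal K$.

Markers are connected, and the markers of $G-S$ are exactly the markers of $G$ that avoid $S$. So $\hh^*$ is union-closed and hereditary. To solve $\hh^*$-\textsc{deletion}, branch on the $\Oh(1)$ vertices of two intersecting markers while such markers exist. After that, deleting any vertex of a marker just removes its tip from the colored graph, and other deletions have no effect. Lemma~\ref{lem:colored} thus gives the running time stated in Theorem~\ref{thm:hard}.

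\subsection{No FPT-approximation below \texorpdfstring{$6/5$}{6/5}}\label{sec:gap}

Let $\omega(\Gamma)$ denote the clique number of $\Gamma$.

\begin{thm}[\cite{Lin21}]\label{thm:lin}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, there is no constant $c\ge1$ and no computable $f$ for which $\omega(\Gamma)\ge t$ can be distinguished from $\omega(\Gamma)<t/c$ in time $f(t)\cdot|V(\Gamma)|^{\Oh(1)}$.
\end{thm}

Given a graph $\Gamma$ on $[N]$ and integers $t,r\ge1$, we construct a graph $G$. Every key gets its own word encoding $\Gamma$.
\begin{itemize}
\item Create $t$ \emph{units}. A unit has a left key, a right key, and two paths of $2N+1$ track vertices. The first vertex of each path is adjacent to the left key, and the last vertex to the right key. Make the $t$ left keys pairwise adjacent.
\item Create $r$ left and $r$ right \emph{extra keys}, each with a single private arm of $2N+1$ vertices.
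\item Create two uncolored cliques of size $4t+2$, the \emph{hubs}. Join the left hub completely to all left keys, including the extra ones, and to the first vertices of the paths of the units. Join the right hub in the same way to the right keys and the last vertices.
\item For each colored vertex, add a private wheel for its color and join the vertex to the center.
\end{itemize}
We regard words and wheels as parts of their units. Before the last step, the neighborhood of every vertex induces a chordal graph, so there is no induced wheel with a rim of length at least four. Wheels are $2$-connected, and the new ones are attached by bridges. Hence the markers of $G$ are exactly the intended ones.

A key with its word, one full arm, and their wheels induces a connected graph outside $\hh^*$, which we call an \emph{obstruction}. Each unit contains two disjoint obstructions, and each extra key gives one more. This makes $2t+2r$ disjoint obstructions. Each of them has a vertex joined to a whole hub.

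Call $A\subseteq V(G)$ \emph{left-valid} if some vertex of the left hub is outside $A$ and its component in $G-A$ belongs to $\hh^*$. Such a set meets every obstruction whose key is a left key. Define \emph{right-valid} in the same way. A unit is \emph{exact} for $(A,A')$ if $A$ and $A'$ meet it in the same two vertices, one on each of its paths.

\begin{lemma}\label{lem:exact}
If $A$ is left-valid and $A'$ is right-valid, then at most $\omega(\Gamma)$ units are exact.
\end{lemma}
\begin{proof}
In an exact unit, the left key is active in the component of the left hub in $G-A$, and the right key is active in the component of the right hub in $G-A'$. Their loads add up to $4N$, and neither is overloaded. So both are tight. The left keys of the exact units are pairwise adjacent, so their values are pairwise adjacent in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
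Take an instance $(\Gamma,t)$ of Theorem~\ref{thm:lin} with $c=1/\varepsilon$. We may assume that $t$ is even, by doubling $t$ and replacing $\Gamma$ by the join of two copies. Construct $G$ with $r=t/2$, and put $k=2t+r=5t/2$.

Suppose that $i_1,\dots,i_t$ form a clique in $\Gamma$. In unit $j$, delete one vertex from each path so that the left key has arms of sizes $i_j$ and $2N-i_j$. These $2t$ deletions separate the hubs and make all keys of the units tight, the left ones with values $i_1,\dots,i_t$. Now delete the $r$ extra keys on the two sides in parallel. All remaining components belong to $\hh^*$, so $\ed_{\hh^*}(G)\le k$.

Next we show that $\ed_{\hh^*}(G)\ge3t-\omega(\Gamma)/2$ for every $\Gamma$. Consider a forest of depth at most $3t$. Each hub is a clique, so it lies on one root-to-leaf path and has a vertex in a leaf. Let $u$ and $v$ be these leaves for the left and the right hub. Then $A_u$ is left-valid and $A_v$ is right-valid.

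If $u=v$, then $A_u$ meets $2t+2r=3t$ disjoint obstructions. Otherwise $A_u\cap A_v$ meets both paths of every unit, by Observation~\ref{obs:basic}. Each unit then contributes at least $4$ to $|A_u|+|A_v|$, and at least $5$ unless it is exact. The obstructions of the extra keys contribute at least $2r$. By Lemma~\ref{lem:exact},
\[|A_u|+|A_v|\ge5t-\omega(\Gamma)+2r=6t-\omega(\Gamma),\]
which proves the bound. In particular, $\omega(\Gamma)<\varepsilon t$ implies $\ed_{\hh^*}(G)>3t-\varepsilon t/2>(\frac65-\varepsilon)k$.
\end{proof}

\subsection{Hardness of exact \texorpdfstring{$\hh$}{H}-treewidth}\label{sec:tw}

A \emph{tree $\hh$-decomposition}~\cite{EGHK21,JKW21} is a tree decomposition with a set of \emph{base} vertices. Each base vertex occurs in a single bag, which belongs to a leaf, and the base vertices of each bag induce a graph in $\hh$. We have $\tw_\hh(G)\le k$ if there is such a decomposition with at most $k+1$ non-base vertices in each bag.

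\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Given an instance $(\Gamma,t)$ of \textsc{Clique}, construct $G$ with $r=1$. Add a copy of each unit. Join it to the hubs like the original, but make its keys adjacent to no other key. A path of a unit and its copy form a \emph{tube}, and their $i$-th vertices form a \emph{layer}. For every two consecutive layers, add an uncolored clique of size $4t+2$ joined completely to both. Without the wheels all neighborhoods are still chordal, so the markers are as intended. Lemma~\ref{lem:exact} still holds for the original units. We claim that $\tw_{\hh^*}(G)\le4t$ if and only if $\omega(\Gamma)\ge t$.

Given a clique, cut each unit and its copy as in the previous proof. The resulting set $S$ consists of one layer from each of the $2t$ tubes, and it separates the hubs. Take a root with bag $S$ and one leaf for each side, putting the wheels of $S$ on the left. The non-base vertices of each leaf are $S$ and the extra key of its side. The width is $4t$.

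Conversely, take a decomposition with at most $4t+1$ non-base vertices in each bag. Each hub is a clique, so it lies in one bag and contains a base vertex. Let $u,v$ be the leaves holding such a vertex of the left and the right hub, and let $A,A'$ be their sets of non-base vertices. Then $A$ is left-valid and $A'$ is right-valid. There are $4t+2$ disjoint obstructions, so $u\ne v$.

Consider two consecutive bags on the path from $u$ to $v$. Their intersection consists of non-base vertices and separates the two chosen hub vertices. It is too small to contain any of the added cliques, so it contains a whole layer of every tube. No bag has room for one more layer among its non-base vertices. Hence all these intersections contain the same $2t$ layers, and so do $A$ and $A'$. The one remaining vertex of $A$, and that of $A'$, is needed for the obstruction of an extra key. So all $t$ original units are exact, and $\omega(\Gamma)\ge t$ by Lemma~\ref{lem:exact}.
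\end{proof}

\section{Conclusion}\label{sec:conclusion}

For hereditary union-closed classes, an FPT algorithm for vertex deletion yields an FPT-approximation of elimination distance with any ratio above $6/5$. Unless $\mathrm{FPT}=\mathrm{W[1]}$, it does not in general yield any ratio below $6/5$. Three questions remain.

\subparagraph{The dependence on $\varepsilon$} The exponent of $n$ depends on $\varepsilon$ because of the zonings. Can this dependence be removed, and is the ratio $6/5$ itself achievable?

\subparagraph{Approximate oracles} Our lower bound concerns $\beta=1$. For larger $\beta$, the proof of Lemma~\ref{lem:forest} multiplies only the budgets by $\beta$, so the ratio $6\beta/5$ may not be the best one. What is the threshold as a function of $\beta$?

\subparagraph{Subgraph-closed classes} The class $\hh^*$ is not closed under deleting edges. Is the threshold smaller for classes that are?

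\end{document}
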